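\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}[section]

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\g{\gamma}
\def\G{\Gamma}
\def\s{\sigma}
\def\bP{\bar P}
\def\cL{{\cal L}}
\def\cW{{\cal W}}
\def\HW{\mathbf{(H_{{\cal W}_1})}}
\def\ELL{({\cal E}\ell)}

\title{Unadjusted Langevin algorithm with multiplicative noise:\\ A short proof of first order total variation and Wasserstein bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pag\`es and Panloup proved that the Euler scheme with decreasing step $(\g_n)$ of a uniformly elliptic ergodic diffusion approaches the invariant distribution at rate $\g_n|\log\g_n|$ in $L^1$-Wasserstein distance and $\g_n^{1-\varepsilon}$ in total variation. We give a short proof of this theorem. One Euler step of size $h$ moves the invariant distribution by $O(h^2)$ in a weighted total variation norm, and the scheme forgets such perturbations exponentially fast. The argument uses no Malliavin calculus and no derivative of the semi-group of the diffusion. It requires less smoothness and gives the optimal rate $\g_n$ for both distances.
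\end{abstract}

{\footnotesize \textit{Mathematics Subject Classification:} Primary 65C30, 37M25. Secondary 65C40, 60J60.}

\section{Introduction}

Consider the stochastic differential equation in $\R^d$
\begin{equation}\label{eq:sde}
dX_t=b(X_t)dt+\s(X_t)dW_t,
\end{equation}
driven by a $q$-dimensional Brownian motion $W$, with Lipschitz coefficients. We write $X^x$ for the solution issued from $x$, $(P_t)_{t\ge0}$ for the semi-group, $a=\s\s^*$ for the diffusion matrix and
\[
\cL f=(b|\nabla f)+\tfrac12{\rm Tr}(aD^2f)
\]
for the generator. Given positive steps $(\g_n)_{n\ge1}$, put $\G_0=0$ and $\G_n=\g_1+\dots+\g_n$. The associated Euler scheme, or {\em Unadjusted Langevin Algorithm}, is
\[
\bar X^x_0=x,\qquad \bar X^x_{\G_{n+1}}=\bar X^x_{\G_n}+\g_{n+1}b(\bar X^x_{\G_n})+\s(\bar X^x_{\G_n})(W_{\G_{n+1}}-W_{\G_n}).
\]
Its transitions over one step and over several steps are
\[
\bP_hf(x)=\E\,f\big(x+hb(x)+\s(x)W_h\big),\qquad \bP_{m,n}=\bP_{\g_{m+1}}\cdots\bP_{\g_n},\qquad \bP_{n,n}={\rm Id}.
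\]
When $\g_n\to0$ and $\G_n\to+\infty$, the law $[\bar X^x_{\G_n}]=\delta_x\bP_{0,n}$ serves as an approximation of the invariant distribution $\nu$ of~\eqref{eq:sde}.

For constant $\s$, non-asymptotic error bounds can be found in~\cite{Dal,DM}, among many other works. The {\em multiplicative} case, where $\s$ depends on the state, was treated by Pag\`es and Panloup. Under ellipticity, mean-reversion and contraction assumptions on the diffusion, their main result~\cite[Theorem~2.2]{PP} bounds the error by

\smallskip
\centerline{$O(\g_n|\log\g_n|)$ in $\cW_1$ for $C^4$ coefficients,\quad $O(\g_n^{1-\varepsilon})$ in total variation for $C^6$ coefficients.}

\smallskip
\noindent They ask whether the order $\g_n$ can be reached. Their proof starts from the {\em domino decomposition}
\begin{equation}\label{eq:domino}
\bP_{0,n}-P_{\G_n}=\sum_{k=1}^n\bP_{0,k-1}(\bP_{\g_k}-P_{\g_k})P_{\G_n-\G_k}.
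\end{equation}
Each term involves three derivatives of $P_{\G_n-\G_k}f$, which blow up as $k$ approaches $n$. This produces the logarithm. For bounded Borel $f$, the last terms call for up to four Malliavin integrations by parts, localized on the event where the Malliavin matrix of the scheme is not too degenerate. This produces the $\varepsilon$ and accounts for much of the length of the proof.

The domino decomposition was taken up by Li, Wang and Xu~\cite{LWX} for additive noise and H\"older drifts. With multiplicative noise, derivative estimates for the semi-group are also used by Bras and Pag\`es~\cite{BP} for simulated annealing and by Li, Mo and Yang~\cite{LMY} for a tamed scheme. On a finite horizon, Li, Wang and Wang~\cite{LWW} obtain a sharp relative entropy bound from estimates on the logarithm of the density of the scheme. We know of no other proof of the theorem of~\cite{PP} under its original assumptions.

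Here we prove that, for $b$ of class $C^3$ and $\s$ of class $C^4$, the error is

\smallskip
\centerline{$O\big(\g_n(1+|x|)\big)$ both in $\cW_1$ and in total variation.}

\smallskip
\noindent In place of~\eqref{eq:domino} we use the telescoping identity
\begin{equation}\label{eq:tele}
[\bar X^x_{\G_n}]-\nu=(\delta_x-\nu)\bP_{0,n}+\sum_{k=1}^n(\nu\bP_{\g_k}-\nu)\bP_{k,n}.
\end{equation}
The one step error is now always evaluated at the same measure $\nu$, whose density is regular because it solves an elliptic equation. All the derivatives can be put on this density, so that the terms with $k$ close to $n$ are no harder than the others. In return, one must know that the scheme forgets its initial condition. This needs no sharp error estimate: it follows from the contraction of the diffusion, the convergence of the scheme on a fixed horizon, and one gradient bound.

Several ingredients have a history. Identity~\eqref{eq:tele} is the usual ``consistency plus stability'' argument of numerical analysis and of the perturbation theory of Markov chains (see~\cite{RS}). Combining contraction of the approximate chain with its accuracy at equilibrium is the approach of Durmus and Eberle~\cite{DE}; see also~\cite[Lemma~3.4]{TOL}. The use of finite horizon approximation to transfer ergodic properties to a scheme appears in~\cite{SS}. Our gradient bound is a discrete form of the interpolation proof of the reverse Poincar\'e inequality~\cite[Section~4.7]{BGL}. The cancellation behind Lemma~\ref{lem:ibp} is familiar from the parametrix method (see~\cite{KM} for this method applied to Euler schemes). What we add is the pair of estimates in Propositions~\ref{prop:cons} and~\ref{prop:stab}, which hold in the same norm under the assumptions of~\cite{PP}. Beyond basic analysis and It\^o calculus, the only results quoted without proof are classical local regularity theorems for linear elliptic equations, stated in Appendix~\ref{app:density}.

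Section~\ref{sec:main} contains the statements, Section~\ref{sec:tools} the estimates on the Euler transitions and Section~\ref{sec:proof} the proof of the theorem. Standard facts on $\nu$ and on the finite horizon error are proved in the Appendix.

\medskip
\noindent{\sc Notations.}

\noindent -- $w(x)=(1+|x|^2)^{1/2}$. This function is $1$-Lipschitz and $w\ge1$.

\noindent -- For a signed measure $\eta$, $\|\eta\|_{TV}=\sup_{|f|\le1}\eta(f)$ and $\|\eta\|_w=\int w\,d|\eta|=\sup_{|f|\le w}\eta(f)$. The suprema are the same over Borel functions and over $C_c^\infty$ functions.

\noindent -- $[f]_{\rm Lip}$ is the Lipschitz constant of $f$ and $\cW_1(\mu,\mu')=\sup\{\mu(f)-\mu'(f):[f]_{\rm Lip}\le1\}$. One may impose $f(0)=0$ in this supremum, so that
\begin{equation}\label{eq:dom}
\cW_1(\mu,\mu')\vee\|\mu-\mu'\|_{TV}\le\|\mu-\mu'\|_w.
\end{equation}

\noindent -- $C$ is a constant which may change at each occurrence. It may depend on the data in the assumptions, but never on $x$, on the time indices, on $h\in(0,\g_1]$ or on a test function. Dependence on a horizon $T$ is always displayed, as in $C_T$.

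\section{Main Results}\label{sec:main}

\subsection{Assumptions}

The first four assumptions are those of~\cite{PP}.

\medskip
\noindent$\mathbf{(S)}$: $\s$ is bounded, and there are a $C^2$ function $V:\R^d\to(0,+\infty)$, with bounded Hessian and tending to $+\infty$ at infinity, and constants $\alpha_0>0$, $\beta_0\ge0$ such that
\[
|\nabla V|^2+|b|^2\le CV,\qquad(\nabla V|b)\le\beta_0-\alpha_0V.
\]

\noindent$\ELL$: $a(x)\ge\underline\s_0^2I_d$ for some $\underline\s_0>0$ and all $x\in\R^d$.

\medskip
\noindent$\HW$: for some $t_0,c,\rho>0$, one has $\cW_1([X^x_t],[X^y_t])\le c|x-y|e^{-\rho t}$ for all $t\ge t_0$ and $x,y\in\R^d$.

\medskip
\noindent$(\G)$: $(\g_n)$ is non-increasing, $\g_n\to0$, $\G_n\to+\infty$ and $\displaystyle\varpi:=\limsup_n\frac{\g_n-\g_{n+1}}{\g_{n+1}^2}<\rho$.

\medskip
\noindent The last one is weaker than the smoothness required in~\cite[Theorem~2.2]{PP}.

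\medskip
\noindent$\mathbf{(R)}$: $b$ is $C^3$ with bounded derivatives of orders $1$ to $3$, and $\s$ is $C^4$ with bounded derivatives of orders $1$ to~$4$.

\medskip
These five assumptions are in force throughout. The diffusion then has a unique invariant distribution $\nu$ (see Appendix~\ref{app:moments}).

\subsection{Main results}

\begin{thm}\label{thm:main}
Assume $\mathbf{(S)}$, $\ELL$, $\HW$, $(\G)$ and $\mathbf{(R)}$. There is a constant $C$ such that, for all $x\in\R^d$ and $n\ge1$,
\[
\big\|[\bar X^x_{\G_n}]-\nu\big\|_w\le C\,\g_n\,(1+|x|).
\]
The same bound holds for $\cW_1([\bar X^x_{\G_n}],\nu)$ and for $\|[\bar X^x_{\G_n}]-\nu\|_{TV}$.
\end{thm}

\begin{cor}[Theorem 2.2 of~\cite{PP}]\label{cor:PP}
Under the same assumptions, the following hold for all $x\in\R^d$.

\smallskip
\noindent$(a)$ For every $n\ge1$ with $\g_n\ne1$~(\footnote{This restriction is implicit in~\cite{PP}, since the right-hand side vanishes when $\g_n=1$.}),
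\[
\cW_1([\bar X^x_{\G_n}],\nu)\le C\,\g_n|\log\g_n|\,\big((1+|x|)\vee V^2(x)\big).
\]
$(b)$ Let $\vartheta=V^{8/r}$ with $r\in(0,2]$, or $\vartheta=e^{\lambda_0V}$ with any small enough $\lambda_0>0$. Then $\vartheta\in L^1(\nu)$ and, for every $\varepsilon\in(0,1)$ and $n\ge1$,
\[
\big\|[\bar X^x_{\G_n}]-\nu\big\|_{TV}\le C_{\vartheta}\,\g_n^{1-\varepsilon}\,\vartheta(x).
\]
\end{cor}

\begin{rem}
$\bullet$ For constant $\s$, $\mathbf{(R)}$ is the smoothness assumption of the additive result~\cite[Theorem~2.3]{PP}, which is therefore also contained in Theorem~\ref{thm:main}.

\noindent$\bullet$ The order $\g_n$ cannot be improved for either distance, as the Ornstein--Uhlenbeck example of~\cite[Section~4.6]{PP} shows. As in~\cite{PP}, the dependence of $C$ on the dimension is not tracked.
\end{rem}

\subsection{Roadmap of the proof}

In view of~\eqref{eq:tele}, two estimates are needed. The first is $\|\nu\bP_h-\nu\|_w\le Ch^2$ (Section~\ref{sec:cons}). The second is the exponential decay of $\|\eta\bP_{m,n}\|_w$ for measures $\eta$ of total mass zero (Section~\ref{sec:stab}), which rests on the gradient bound of Section~\ref{sec:grad}. They are put together in Section~\ref{sec:end}.

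\section{Toolbox and preliminary results}\label{sec:tools}

\subsection{Classical bounds}

The next two lemmas are proved in the Appendix.

\begin{lem}[Invariant distribution]\label{lem:nu}
$(a)$ One has $w^2\le CV$, and $\nu(e^{\lambda V})<+\infty$ for all small enough $\lambda>0$. In particular $\nu(e^{sw})<+\infty$ for every $s>0$.

\noindent$(b)$ $\nu$ has a density $p$ whose weak derivatives satisfy $\int w^j|\partial^\alpha p|\,dx<+\infty$ for all $j\ge0$ and $|\alpha|\le4$.
\end{lem}

\begin{lem}[Finite horizon]\label{lem:finite}
If $0\le\G_n-\G_m\le T$, then
\[
\bP_{m,n}w\le C_T\,w\qquad\mbox{and}\qquad\cW_1\big(\delta_x\bP_{m,n},[X^x_{\G_n-\G_m}]\big)\le C_T\sqrt{\g_{m+1}}\,w(x).
\]
\end{lem}

Let $G_h(x,\cdot)$ be the density of ${\cal N}(0,ha(x))$, so that $\bP_h(x,dy)=G_h\big(x,y-x-hb(x)\big)dy$. We have $G_h(x,u)=h^{-d/2}G_1(x,u/\sqrt h)$. Moreover $\log G_1(x,z)$ is a polynomial of degree two in $z$, whose coefficients are bounded functions of $x$ with four bounded derivatives. Hence
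\begin{equation}\label{eq:gauss}
|\partial_x^\beta\partial_u^\kappa G_h(x,u)|\le Ch^{-|\kappa|/2}\Big(1+\frac{|u|}{\sqrt h}\Big)^{8}G_h(x,u),\qquad|\beta|+|\kappa|\le4.
\end{equation}
Only the derivatives in $u$ cost a negative power of $h$.

\subsection{One step error at equilibrium}\label{sec:cons}

We first integrate by parts through one Euler step, uniformly in the step size. Set $N_k(\varphi)=\sum_{|\beta|\le k}\int w|\partial^\beta\varphi|\,dx$.

\begin{lem}\label{lem:ibp}
Let $h\in(0,\g_1]$, $|\alpha|\le4$, $N_{|\alpha|}(\varphi)<+\infty$, and let $f\in C_c^\infty$ satisfy $|f|\le w$. Then
\[
\Big|\int\varphi\,\bP_h(\partial^\alpha f)\,dx\Big|\le C\,N_{|\alpha|}(\varphi).
\]
\end{lem}

\begin{proof}
By truncation and mollification we may take $\varphi\in C_c^\infty$. For a function $H(x,u)$ with compact support in $x$, put
\[
J[H](y)=\int H\big(x,y-x-hb(x)\big)dx.
\]
The integral in the statement equals $\int J[\varphi G_h]\,\partial^\alpha f\,dy$. It is thus enough to bound $\int w\,|\partial^\alpha J[\varphi G_h]|\,dy$.

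There are two ways of differentiating $J[H]$:
\[
\mbox{(I)}\quad\partial_iJ[H]=J[\partial_{u_i}H],\qquad\qquad
\mbox{(II)}\quad\partial_iJ[H]=J\big[\partial_{x_i}H-h(\partial_ib(x)|\nabla_uH)\big].
\]
Rule (I) holds when $H$ and $\nabla_uH$ are continuous. When $H$ is $C^1$, rule (II) follows from (I), because the $x_i$-derivative of $x\mapsto H(x,y-x-hb(x))$ has integral zero.

Compute the first $|\alpha|\wedge3$ derivatives of $J[\varphi G_h]$ by rule (II). The result is a finite sum of terms $\pm J[H]$ with
\[
H(x,u)=h^{|\kappa|}\,\pi(x)\,\partial^{\beta'}\varphi(x)\,\partial_x^{\beta}\partial_u^\kappa G_h(x,u),\qquad|\beta'|+|\beta|+|\kappa|\le|\alpha|\wedge3,
\]
where $\pi$ is a product of $|\kappa|$ derivatives of components of $b$, of orders $1$ to $3$. In particular $\pi$ is bounded and continuous. If $|\alpha|=4$, one derivative remains. When $\kappa=0$ we have $\pi=1$ and we use (II) again. When $\kappa\ne0$ we use (I), and note that $h^{|\kappa|}h^{-(|\kappa|+1)/2}\le C$. By~\eqref{eq:gauss}, every term $J[H]$ finally obtained satisfies
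\[
|H(x,u)|\le C|\partial^{\beta'}\varphi(x)|\big(1+|u|/\sqrt h\big)^8G_h(x,u)\quad\mbox{for some }|\beta'|\le|\alpha|.
\]
Since $w(x+hb(x)+u)\le Cw(x)(1+|u|)$, we conclude that
\[
\int w\,|J[H]|\,dy\le C\iint w(x)(1+|u|)|H(x,u)|\,du\,dx\le C\,N_{|\alpha|}(\varphi).\qedhere
\]
\end{proof}

\begin{prop}[Consistency]\label{prop:cons}
For every $h\in(0,\g_1]$, $\ \|\nu\bP_h-\nu\|_w\le Ch^2$.
\end{prop}

\begin{proof}
Fix $x$. The process $(x+sb(x)+\s(x)W_s)_{s\ge0}$ has the constant coefficient generator $\cL_x=(b(x)|\nabla)+\frac12{\rm Tr}(a(x)D^2)$. Write $\cL_x^2=\sum_{2\le|\alpha|\le4}c_\alpha(x)\partial^\alpha$. For $f\in C_c^\infty$ with $|f|\le w$, two applications of It\^o's formula give
\[
\bP_hf(x)=f(x)+h\cL f(x)+\sum_{2\le|\alpha|\le4}\int_0^h(h-s)\,c_\alpha(x)\,\bP_s(\partial^\alpha f)(x)\,ds.
\]
Integrate against $\nu=p\,dx$. Invariance gives $\nu(\cL f)=0$, so Lemma~\ref{lem:ibp} yields
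\[
|\nu\bP_hf-\nu(f)|\le Ch^2\sum_{2\le|\alpha|\le4}N_{|\alpha|}(c_\alpha p).
\]
Each $c_\alpha$ is a quadratic polynomial in the entries of $a$ and $b$, and involves only $a$ when $|\alpha|=4$. Thus $c_\alpha$ is of class $C^{|\alpha|}$ and its derivatives of orders $0$ to $|\alpha|$ are $O(w^2)$. The last sum is finite by Lemma~\ref{lem:nu}$(b)$.
\end{proof}

\subsection{A gradient bound for the Euler scheme}\label{sec:grad}

\begin{prop}\label{prop:grad}
If $1\le\G_n-\G_m\le3$, then $[\bP_{m,n}f]_{\rm Lip}\le C\|f\|_{\sup}$ for every bounded Borel function $f$.
\end{prop}

\begin{proof}
{\sc Step 1} ({\em Two one step inequalities}). Let $h\in(0,\g_1]$ and $k_h(x,y)=G_h(x,y-x-hb(x))$. By~\eqref{eq:gauss} and the boundedness of $\nabla b$, we have $\int|\nabla_xk_h|^2k_h^{-1}dy\le C/h$. For bounded Borel $g$, \eqref{eq:gauss} also allows differentiation under the integral sign. Hence $\bP_hg$ is $C^1$ and, as $\int\nabla_xk_h\,dy=0$,
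\[
\nabla\bP_hg(x)=\int\big(g(y)-\bP_hg(x)\big)\nabla_xk_h(x,y)\,dy.
\]
The Cauchy--Schwarz inequality gives the Cram\'er--Rao bound
\begin{equation}\label{eq:CR}
h\,|\nabla\bP_hg|^2\le C\big(\bP_h(g^2)-(\bP_hg)^2\big).
\end{equation}
Suppose next that $g$ is $C^1$ with bounded gradient. The derivative of $\bP_hg$ along a unit vector $v$ is
\[
\E\,\big(\nabla g(x+hb(x)+\s(x)W_h)\,\big|\,Y\big),\qquad Y=v+h\,\partial_vb(x)+\partial_v\s(x)W_h.
\]
Since $W_h$ is centered, $\E|Y|^2\le1+Ch$. By Cauchy--Schwarz again,
\begin{equation}\label{eq:comm}
|\nabla\bP_hg|^2\le e^{Ch}\,\bP_h\big(|\nabla g|^2\big).
\end{equation}

\noindent{\sc Step 2} ({\em Interpolation}). Set $f_k=\bP_{k,n}f$. For $m\le k<n$, the function $f_k=\bP_{\g_{k+1}}f_{k+1}$ is $C^1$ with bounded gradient by Step~1. Applying~\eqref{eq:comm} $k-m$ times, and then~\eqref{eq:CR}, we get
\[
\g_{k+1}|\nabla f_m|^2\le C\g_{k+1}\bP_{m,k}\big(|\nabla f_k|^2\big)\le C\big(\bP_{m,k+1}(f_{k+1}^2)-\bP_{m,k}(f_k^2)\big).
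\]
The sum over $k$ telescopes, and $(\G_n-\G_m)|\nabla f_m|^2\le C\bP_{m,n}(f^2)\le C\|f\|^2_{\sup}$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Exponential forgetting for the Euler scheme}\label{sec:stab}

\begin{prop}[Stability]\label{prop:stab}
Let $\rho'\in(0,\rho)$. For all $0\le m\le n$ and every signed measure $\eta$ with $\eta(\R^d)=0$ and $\|\eta\|_w<+\infty$,
\[
\|\eta\bP_{m,n}\|_w\le C_{\rho'}\,e^{-\rho'(\G_n-\G_m)}\|\eta\|_w.
\]
\end{prop}

\begin{proof}
{\sc Step 1} ({\em One long block}). Let $T\ge t_0\vee1$. Assume that $\g_{m+1}\le1$ and $\G_n-\G_m\in[T+2,T+3]$. Choose $\ell$ with $\G_\ell-\G_m\in[T,T+1]$, so that $1\le\G_n-\G_\ell\le3$. By $\HW$ and the invariance of $\nu$,
\[
\cW_1([X^x_t],\nu)\le ce^{-\rho t}\int|x-y|\,\nu(dy)\le Ce^{-\rho t}w(x),\qquad t\ge t_0.
\]
Together with Lemma~\ref{lem:finite}, this gives, for $k\in\{\ell,n\}$,
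\begin{equation}\label{eq:W1block}
\cW_1(\delta_x\bP_{m,k},\nu)\le\epsilon\,w(x),\qquad\epsilon:=Ce^{-\rho T}+C_T\sqrt{\g_{m+1}}.
\end{equation}

Let $f$ be Borel with $|f|\le w$, and let $\tilde f=(-T)\vee(f\wedge T)$. By Proposition~\ref{prop:grad}, $g=\bP_{\ell,n}\tilde f$ is $CT$-Lipschitz. Moreover $|f-\tilde f|\le\psi:=(w-T)_+$. The function $\psi$ is $1$-Lipschitz, and $\nu(\psi)\le\rho^{-1}\nu(e^{\rho(w-T)})\le Ce^{-\rho T}$ by Lemma~\ref{lem:nu}$(a)$. Applying~\eqref{eq:W1block} to $g$ and to $\psi$, we find
\begin{align*}
|\bP_{m,n}f(x)-\nu(g)|&\le|\bP_{m,\ell}\,g(x)-\nu(g)|+\bP_{m,n}\psi(x)\\
&\le(CT+1)\,\epsilon\,w(x)+\nu(\psi)\le\big(CTe^{-\rho T}+C_T\sqrt{\g_{m+1}}\big)w(x).
\end{align*}
The constant $\nu(g)$ has integral zero against $\eta$. Therefore
\[
\|\eta\bP_{m,n}\|_w\le\big(CTe^{-\rho T}+C_T\sqrt{\g_{m+1}}\big)\|\eta\|_w.
\]
Fix $T$ such that $CTe^{-\rho T}\le\frac12e^{-\rho'(T+3)}$. Then fix $m_0$ such that $\g_{m_0+1}\le1$ and $C_T\sqrt{\g_{m_0+1}}\le\frac12e^{-\rho'(T+3)}$. We have proved that
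\begin{equation}\label{eq:block}
\|\eta\bP_{m,n}\|_w\le e^{-\rho'(\G_n-\G_m)}\|\eta\|_w\quad\mbox{if $m\ge m_0$ and $\G_n-\G_m\in[T+2,T+3]$.}
\end{equation}

\noindent{\sc Step 2} ({\em Iteration}). For arbitrary $m\le n$, cut $[\G_m,\G_n]$ at grid points into the part lying before $\G_{m_0}$, consecutive blocks as in~\eqref{eq:block}, and a remainder of length less than $T+2$. Any of these may be empty. Markov transitions preserve total mass, so~\eqref{eq:block} applies to each block in turn. The two other pieces have bounded length, and by Lemma~\ref{lem:finite} they multiply the norm by at most a constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:end}

Choose $\varpi<\theta<\rho'<\rho$. The measures $\delta_x-\nu$ and $\nu\bP_{\g_k}-\nu$ in~\eqref{eq:tele} have total mass zero. Propositions~\ref{prop:stab} and~\ref{prop:cons} thus give
\[
\big\|[\bar X^x_{\G_n}]-\nu\big\|_w\le Ce^{-\rho'\G_n}w(x)+C\sum_{k=1}^n\g_k^2\,e^{-\rho'(\G_n-\G_k)}.
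\]
The steps are handled as in~\cite{PP}. For large $k$, $\g_k/\g_{k+1}\le1+\theta\g_{k+1}\le e^{\theta\g_{k+1}}$. Hence
\[
\g_k\le C\g_n\,e^{\theta(\G_n-\G_k)},\qquad1\le k\le n.
\]
Taking $k=1$ shows that $e^{-\rho'\G_n}\le C\g_n$. The sum is at most
\[
C\g_n\sum_{k=1}^n\g_ke^{-(\rho'-\theta)(\G_n-\G_k)}\le C\g_n\int_0^{\G_n}e^{-(\rho'-\theta)(\G_n-s)}ds\le C\g_n.
\]
This proves the weighted bound. The two others follow from~\eqref{eq:dom}.\hfill$\Box$

\subsection{Proof of Corollary~\ref{cor:PP}}

As $\g_n\to0$, the nonzero values of $|\log\g_n|$ are bounded away from $0$, which gives $(a)$. For $(b)$, note that $\g_n\le(1\vee\g_1)\g_n^{1-\varepsilon}$. For both choices of $\vartheta$, Lemma~\ref{lem:nu}$(a)$ shows that $w\le C_\vartheta\,\vartheta$ and $\nu(\vartheta)<+\infty$.\hfill$\Box$

{\small
\begin{thebibliography}{BKR01}

\bibitem[BGL14]{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. {\em Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

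\bibitem[BKR01]{BKR} V.~I. Bogachev, N.~V. Krylov and M.~R\"ockner. On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions. {\em Comm. Partial Differential Equations}, 26:2037--2080, 2001.

\bibitem[BP22]{BP} P.~Bras and G.~Pag\`es. Convergence of Langevin-simulated annealing algorithms with multiplicative noise II: Total variation. arXiv:2205.15039, 2022.

\bibitem[Dal17]{Dal} A.~S. Dalalyan. Theoretical guarantees for approximate sampling from smooth and log-concave densities. {\em J. R. Stat. Soc. Ser. B}, 79:651--676, 2017.

\bibitem[DE21]{DE} A.~Durmus and A.~Eberle. Asymptotic bias of inexact Markov chain Monte Carlo methods in high dimension. arXiv:2108.00682, 2021.

\bibitem[DM17]{DM} A.~Durmus and \'E.~Moulines. Nonasymptotic convergence analysis for the unadjusted Langevin algorithm. {\em Ann. Appl. Probab.}, 27:1551--1587, 2017.

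\bibitem[GT01]{GT} D.~Gilbarg and N.~S. Trudinger. {\em Elliptic Partial Differential Equations of Second Order}. Classics in Mathematics, Springer, 2001.

\bibitem[KM02]{KM} V.~Konakov and E.~Mammen. Edgeworth type expansions for Euler schemes for stochastic differential equations. {\em Monte Carlo Methods Appl.}, 8:271--285, 2002.

\bibitem[LMY25]{LMY} X.~Li, Y.~Mo and H.~Yang. Tamed Euler--Maruyama method for SDEs with non-globally Lipschitz drift and multiplicative noise. arXiv:2505.03104, 2025.

\bibitem[LWW24]{LWW} L.~Li, M.~Wang and Y.~Wang. Estimates of the numerical density for stochastic differential equations with multiplicative noise. arXiv:2409.04991, 2024.

\bibitem[LWX23]{LWX} X.~Li, F.-Y. Wang and L.~Xu. Unadjusted Langevin algorithms for SDEs with H\"older drift. arXiv:2310.00232, 2023.

\bibitem[PP20]{PP} G.~Pag\`es and F.~Panloup. Unadjusted Langevin algorithm with multiplicative noise: Total variation and Wasserstein bounds. arXiv:2012.14310, 2020.

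\bibitem[Qua26]{TOL} Quantitative convergence and uniform error bounds for third-order Langevin samplers. Preprint, arXiv:2612.10950, 2026.

\bibitem[RS15]{RS} D.~Rudolf and N.~Schweizer. Perturbation theory for Markov chains via Wasserstein distance. arXiv:1503.04123, 2015.

\bibitem[SS00]{SS} T.~Shardlow and A.~M. Stuart. A perturbation theory for ergodic Markov chains and application to numerical approximations. {\em SIAM J. Numer. Anal.}, 37:1120--1137, 2000.

\end{thebibliography}
}

\appendix
\section{Proofs of the classical bounds}

\subsection{Moments of the invariant distribution (proof of Lemma~\ref{lem:nu}$(a)$)}\label{app:moments}

Let $\dot y=b(y)$, $y_0=x$, and $K=1+2\beta_0/\alpha_0$. Until $y_t$ enters the compact set $\{V\le K\}$, $\mathbf{(S)}$ gives $V(y_t)\le V(x)e^{-\alpha_0t/2}$, hence $|\dot y_t|\le C\sqrt{V(x)}\,e^{-\alpha_0t/4}$. The path therefore reaches this set after a length at most $C\sqrt{V(x)}$. As $\inf V>0$, this proves $w^2\le CV$.

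Let $U=e^{\lambda V}$. For small $\lambda>0$, $\mathbf{(S)}$ gives
\[
\cL U=\lambda U\big(\cL V+\tfrac\lambda2|\s^*\nabla V|^2\big)\le\lambda U\big(C-\tfrac{\alpha_0}2V\big)\le C_\lambda-U.
\]
By It\^o's formula and localization, $\frac1t\int_0^tP_sU\,ds\le C_\lambda+U/t$. The semi-group being Feller, the Krylov--Bogoliubov argument provides an invariant distribution. For any invariant distribution $\nu$ and any $M>0$,
\[
\nu(U\wedge M)=\nu\Big(\frac1t\int_0^tP_s(U\wedge M)\,ds\Big)\le\nu\big((C_\lambda+U/t)\wedge M\big).
\]
Letting $t\to+\infty$ and then $M\to+\infty$ yields $\nu(U)\le C_\lambda$. In particular all invariant distributions have a first moment, and $\HW$ forces them to coincide.\hfill$\Box$

\subsection{Regularity of the invariant density (proof of Lemma~\ref{lem:nu}$(b)$)}\label{app:density}

We use the following special cases of classical local results. Here $B_R$ is the open ball of radius $R$ centered at $0$.

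\smallskip
\noindent{\bf (E1)} \cite[Corollary~2.10]{BKR}. Let $a$ be $C^1$ and positive definite and let $b$ be locally bounded. A probability measure $\nu$ such that $\nu(\cL f)=0$ for all $f\in C_c^\infty$ has a continuous density in $W^{1,2}_{\rm loc}(\R^d)$.

\smallskip
\noindent{\bf (E2)} Let $v\in W^{1,2}(B_9)$ be a continuous nonnegative weak solution of ${\rm div}(A\nabla v+vF)=0$. Suppose that $A\ge\underline\s_0^2I_d$ and that the $C^3(B_9)$-norms of the matrix field $A$ and of the vector field $F$ are at most $K$. Then, with $C=C(d,\underline\s_0,K)$,
\[
\sup_{B_2}v\le C\inf_{B_2}v\qquad\mbox{and}\qquad\|v\|_{W^{4,2}(B_1)}\le C\|v\|_{L^2(B_2)}.
\]
The first bound is Harnack's inequality~\cite[Theorem~8.20]{GT}. The second is the interior estimate~\cite[Theorem~8.10]{GT}, combined with Caccioppoli's inequality $\|v\|_{W^{1,2}(B_{3/2})}\le C\|v\|_{L^2(B_2)}$.

\smallskip
By (E1), $\nu$ has a continuous density $p$, which is a weak solution of
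\[
{\rm div}(a\nabla p+p\,\tilde b)=0,\qquad\tilde b_i=\sum_{k}\partial_ka_{ik}-2b_i.
\]
Fix $x$ and let $r=1/w(x)\le1$. The function $v(\xi)=p(x+r\xi)$ solves the equation of (E2) with $A(\xi)=a(x+r\xi)$ and $F(\xi)=r\,\tilde b(x+r\xi)$. The factor $r$ compensates the linear growth of $b$, so by $\mathbf{(R)}$ the constant $K$ can be chosen independent of $x$. Hence $\|v\|_{W^{4,2}(B_1)}\le Cv(0)=Cp(x)$. Scaling back, we obtain for $|\alpha|\le4$
\[
w(x)^{j+d}\int_{|y-x|<1/w(x)}|\partial^\alpha p(y)|\,dy\le C\,w(x)^{j+4}p(x).
\]
We integrate in $x$ and use Fubini's theorem. For a given $y$, every $x$ with $|x-y|<1/(2w(y))$ satisfies $w(y)/2\le w(x)\le2w(y)$, and therefore $|x-y|<1/w(x)$. These points $x$ fill a ball of volume proportional to $w(y)^{-d}$. Consequently $\int w^j|\partial^\alpha p|\,dy\le C_j\,\nu(w^{j+4})$, which is finite by $(a)$.\hfill$\Box$

\subsection{The Euler scheme on a finite horizon (proof of Lemma~\ref{lem:finite})}

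We have $\bP_h(w^2)(x)=1+|x+hb(x)|^2+h\,{\rm Tr}\,a(x)\le e^{Ch}w^2(x)$. Iteration and Jensen's inequality give the first bound.

For the second, let $\underline s$ be the last point of the grid $(\G_k-\G_m)_{k\ge m}$ not exceeding $s$, and let
\[
Y_t=x+\int_0^tb(Y_{\underline s})ds+\int_0^t\s(Y_{\underline s})dW_s.
\]
Then $[Y_{\G_n-\G_m}]=\delta_x\bP_{m,n}$. Since $\cL(w^2)\le Cw^2$, we have $\E\,w^2(X^x_s)\le C_Tw^2(x)$ for $s\le T$, and so $\E|X^x_s-X^x_{\underline s}|^2\le C_T\g_{m+1}w^2(x)$. By It\^o's isometry and the Lipschitz property of $b$ and $\s$, the finite quantity $e(t)=\sup_{s\le t}\E|X^x_s-Y_s|^2$ satisfies, for $t\le T$,
\[
e(t)\le C_T\int_0^t\E|X^x_s-Y_{\underline s}|^2ds\le C_T\int_0^t\big(e(s)+\g_{m+1}w^2(x)\big)ds.
\]
Gronwall's lemma gives $e(T)\le C_T\g_{m+1}w^2(x)$, and the $\cW_1$-distance in the statement is at most $\sqrt{e(T)}$.\hfill$\Box$

\end{document}
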